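\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,geometry}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumptions}
\allowdisplaybreaks

\title{Large deviations of extremes in branching random walk\\ with arbitrary displacements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
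We study a supercritical branching random walk whose displacements are i.i.d.\ and non-lattice, with no moment or regularity condition on their tails. We condition the maximum of the $n$-th generation to exceed a level whose probability tends to zero at a finite, possibly zero, exponential rate. We prove that the positions near the maximum converge to a single cluster. Its law is explicit and depends on the level only through that rate, and we determine exactly when it is finite. As a consequence, the branching random walk seen from its rightmost particle converges in law, for light and heavy tails alike. The only non-lattice laws left out are those with a large atom at the top of their support.
\end{abstract}

\section{Introduction}\label{sec:intro}

A branching random walk (BRW) is a Galton--Watson tree whose vertices carry positions on the real line. The root is placed at $0$, and every other vertex is placed at the position of its parent plus a random displacement. We write $Z$ for the progeny variable, $Z_n$ for the size of generation $n$ and $S(w)$ for the position of the vertex $w$. Put
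\[
M_n=\max_{|w|=n}S(w),\qquad \cE_n=\sum_{|w|=n}\delta_{S(w)-M_n}.
\]
Here $M_n=-\infty$ if $Z_n=0$, and $\cE_n$, the BRW \emph{seen from its tip}, is defined on $\{Z_n>0\}$.

\begin{ass}[Displacements]\label{ass:disp}
The displacements are independent copies of a real random variable $X$, independent of the tree. The law $F$ of $X$ is not carried by a set of the form $a+h\ZZ$. We put $\theta_c=\sup\{\lambda\ge0:\EE e^{\lambda X}<\infty\}\in[0,\infty]$.
\end{ass}

\begin{ass}[Genealogical structure]\label{ass:gen}
We have $\mu:=\EE Z\in(1,\infty)$ and $\EE(Z\log_+Z)<\infty$. If $\theta_c>0$, we assume moreover that $\EE Z^2<\infty$.
\end{ass}

These assumptions are in force throughout.

\subsubsection*{Scope of the article}

Let $u_n(x)=\PP(M_n>x)$. A sequence of levels $(x_n)$ is said to \emph{have rate} $I\in[0,\infty)$ if
\begin{equation}\label{eq:rate}
u_n(x_n)\to0\qquad\text{and}\qquad -n^{-1}\log u_n(x_n)\to I .
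\end{equation}
The case $I=0$ contains all moderate deviations, however slowly $u_n(x_n)$ decays. With $\bar x=\sup\supp F$, we always suppose that
\begin{equation}\label{eq:atom}
\mu\,\PP(X=\bar x)<e^{-I}.
\end{equation}
This is automatic if $X$ is unbounded above or has no atom at $\bar x$.

What do the extreme positions look like given $M_n>x_n$? Bhattacharya \cite{Bh} answered this for regularly varying displacements: they form a finite cluster, made of the descendants of one particle with a large displacement. He pointed out that the question was open for exponentially decaying tails. Answers have since been found for some other classes of laws (Subsection~\ref{sub:lit}). Each rests on sharp asymptotics for the underlying random walk, and no such asymptotics are available for a general $F$. We show that the question nevertheless has one answer, valid for all $F$.

\subsubsection*{Outline of the paper}

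Subsections~\ref{sub:max} and~\ref{sub:heavy} present the results on the maximum and on the heavy-tailed case. The main results are in Section~\ref{sec:main}. Section~\ref{sec:skeleton} reduces the main theorem to auxiliary results, which are proved in Section~\ref{sec:aux}. The remaining proofs are in Section~\ref{sec:other}, and Section~\ref{sec:not} lists the notation.

\subsection{Large deviations for the maximum position}\label{sub:max}

For $\lambda\ge0$ put $m(\lambda)=\mu\EE e^{\lambda X}$ and $\varphi=\log m$. Markov's inequality gives $u_n(sn)\le e^{-nI}$ as soon as $s\ge(\varphi(\lambda)+I)/\lambda$ for some $\lambda>0$. This singles out the parameter
\begin{equation}\label{eq:theta}
\theta=\theta(I)=\begin{cases}\text{the minimizer of }\lambda\mapsto(\varphi(\lambda)+I)/\lambda\text{ on }(0,\infty),&\theta_c>0,\\ 0,&\theta_c=0.\end{cases}
\end{equation}
The minimizer exists by \eqref{eq:atom} and lower semicontinuity, and it is unique by strict convexity. Define
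\[
F_\theta(dx)=\frac{\mu e^{\theta x}}{m(\theta)}F(dx),\qquad \Delta(\theta)=\theta\int x\,F_\theta(dx)-\varphi(\theta),
\]
with the convention $\Delta(0)=-\log\mu$. Expectations involving $e^{\theta M_l}$ are always restricted to $\{Z_l>0\}$.

\begin{thm}\label{thm:max}
Let $(x_n)$ have rate $I$, and let $\theta=\theta(I)$.
\begin{enumerate}
\item[(a)] For all $i\in\ZZ$ and $y\in\RR$, we have $u_{n+i}(x_n+y)/u_n(x_n)\to m(\theta)^ie^{-\theta y}$.
\item[(b)] If $X_1,X_2,\dots$ are independent copies of $X$, then
\[
\lim_{n\to\infty}\frac{\PP(M_n>x_n)}{\mu^n\,\PP(X_1+\dots+X_n>x_n)}=c_\theta:=\lim_{l\to\infty}\frac{\EE e^{\theta M_l}}{m(\theta)^l},
\]
and $c_\theta>0$ if and only if $\Delta(\theta)>0$.
\end{enumerate}
\end{thm}

\subsection{Large deviations for point processes: heavy-tailed displacements}\label{sub:heavy}

Point processes are random elements of the space of locally finite point measures on $\RR$, with the vague topology. The main theorem is simplest when $X$ has no positive exponential moment.

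\begin{thm}\label{thm:heavy}
Let $\theta_c=0$ and $\zeta_0=\sum_{l\ge0}\mu^{-l}\PP(Z_l>0)$. Conditioned on $\{Z_n>0\}$, or on $\{M_n>x_n\}$ for any sequence satisfying \eqref{eq:rate}, the law of $\cE_n$ converges to
\[
\zeta_0^{-1}\sum_{l\ge0}\mu^{-l}\,\PP(Z_l>0,\ \cE_l\in\cdot\,).
\]
\end{thm}

The weights $\mu^{-l}\PP(Z_l>0)$ are those found in \cite{Bh} under regular variation. Here $F$ need not be subexponential or long-tailed, and the leading particle may need many large displacements to reach $x_n$. The cluster is also resolved without any rescaling.

\subsection{Literature review}\label{sub:lit}

Brunet and Derrida \cite{BD} predicted that a BRW seen from its tip converges to a decorated Poisson process seen from its top atom. For branching Brownian motion this was proved in \cite{ABBS,ABK}. For the BRW, the results known to us fall into the following classes.

\begin{itemize}
\item \emph{The boundary case $\Delta(\theta(0))=0$.} A\"id\'ekon \cite{Ai} proved convergence of the centered maximum, and Madaule \cite{Ma} that of the extremal process. Both need the tilted displacement to have finite variance. They allow dependent siblings and need only logarithmic moments of the offspring.

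\item \emph{Large deviations for light tails.} For branching Brownian motion, see \cite{CR} and the backward construction of the conditioned cluster in \cite{BBCM}. For the BRW, logarithmic asymptotics are in \cite{GH}. Luo \cite{Lu} obtained precise asymptotics and the conditioned extremal process in the Cram\'er range, under moment conditions. Moderate deviations are treated by Chataignier and Luo \cite{CL}.

\item \emph{Light tails outside the boundary case.} Barral, Hu and Madaule \cite{BHM} treat the maximum when the tilted displacement has a regularly varying density. Chen and Hou \cite{CH} treat the maximum and the extremal process for tilted tails of stretched exponential type.

\item \emph{Heavy tails.} For regularly varying displacements, see \cite{Du} for the maximum, \cite{BHR} for the extremal process and \cite{Bh} for its large deviations. For stretched exponential displacements, see \cite{Ga,DGH,DG}.
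\end{itemize}

Inside these classes, the cited works also give explicit normalizations, which we do not. What is new here is that the limit theorems for the cluster and for the tip need no hypothesis on the tail of $X$, and that one formula describes the cluster in all regimes.

\section{Main results and their consequences}\label{sec:main}

\subsection{The cluster law}

We call $\theta=\theta(I)$ \emph{condensed} if $\Delta(\theta)<0$. This includes the case $\theta=0$.

\begin{propn}\label{prop:D}
The weak limit
\begin{equation}\label{eq:D}
\cD_\theta(\cdot)=\lim_{N\to\infty}\frac{\sum_{l=0}^N m(\theta)^{-l}\,\EE[e^{\theta M_l};\ \cE_l\in\cdot\,]}{\sum_{l=0}^N m(\theta)^{-l}\,\EE e^{\theta M_l}}
\end{equation}
exists and is the law of a point process with largest atom at $0$. If $\theta$ is condensed, the series converge and this point process is almost surely finite. Otherwise the denominator diverges and the point process is almost surely infinite.
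\end{propn}

\subsection{Large deviations of the extreme positions}

The \emph{tip} of generation $n$ is the lexicographically first vertex located at $M_n$. Let $\xi_1,\dots,\xi_n$ be the displacements on its ancestral line, \emph{read backwards}. Thus $\xi_1$ is the displacement of the tip and $\xi_n$ is that of its ancestor in generation one.

\begin{thm}[Large deviations of the extremal process]\label{thm:main}
Let $(x_n)$ have rate $I$, and let $\theta=\theta(I)$. Conditioned on $M_n>x_n$,
\[
(M_n-x_n,\ \cE_n)\ \Longrightarrow\ (\mathbf e/\theta,\ D),
\]
where $\mathbf e$ is a standard exponential variable, $D$ is independent of $\mathbf e$ with law $\cD_\theta$, and $\mathbf e/0=+\infty$. If $\theta$ is condensed, then
\[
\lim_{J\to\infty}\ \lim_{L\to\infty}\ \liminf_{n\to\infty}\ \PP\Big(\max_{j\le J}\xi_j>L\ \Big|\ M_n>x_n\Big)=1 .
\]
Otherwise, for each $j$, the conditional laws of $\xi_j$ are tight.
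\end{thm}

So the cluster is created by a recent large displacement exactly when $\Delta(\theta)<0$. For $\theta>0$, the theorem says that $\sum_{|w|=n}\delta_{S(w)-x_n}$ converges, under the conditioning, to $D$ translated by $\mathbf e/\theta$.

\begin{remark}
The rate must be finite. Take $Z=2$, and let $F$ have atoms $y_k>y_{k-1}+k$ of masses $p_k$ proportional to $1/y_k$, with $\sum_{i>k}p_i\le p_k^{2k}$ for large $k$. Then $\theta_c=0$. Given $M_k>ky_k-1$, with high probability no displacement exceeds $y_k$ and exactly one line uses $y_k$ at every step. Hence $\cE_k\Rightarrow\delta_0$ under this conditioning.
\end{remark}

\subsection{The branching random walk seen from its tip}

\begin{thm}\label{thm:tip}
Suppose that $\mu\PP(X=\bar x)<1$, and let $\theta=\theta(0)$. Conditioned on $Z_n>0$, the process $\cE_n$ converges in law. If $\theta=0$, the limit has law $\cD_0$. If $\theta>0$, the limit is
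\[
\sum_{i\ge1}\sum_{d\in D_i}\delta_{d+p_i-p_1},
\]
where $p_1>p_2>\cdots$ are the atoms of a Poisson process of intensity $e^{-\theta y}dy$, and the $D_i$ are i.i.d.\ with law $\cD_\theta$, independent of $(p_i)$.
\end{thm}

\subsection{Discussion and open questions}

The proof replaces random walk asymptotics by monotonicity. The law of $(\xi_1,\dots,\xi_n)$ has a density that increases with every partial sum, so it favors large steps close to the tip. The main work is to show that this bias vanishes at every diverging distance from the tip, up to and including the root (Proposition~\ref{prop:typ}). Every local limit of the ancestral line then satisfies an identity coming from permutations of the steps. We show that this identity determines the limit.

Several ingredients have precedents. Resampling steps to obtain a ratio limit theorem is the idea of Chung and Erd\H os \cite{CE}. The appearance of the tilt $\theta_c$ beyond the Cram\'er range is familiar from Csisz\'ar \cite{Cs}. Cyclic shifts were used for the BRW in \cite{AR}, and Lemma~\ref{lem:mom} is a rough, distribution-free form of bounds in \cite{HS}. The description of the limiting line uses Tanaka's construction \cite{Ta}.

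We do not treat lattice laws, dependent siblings, or progeny of infinite variance when $\theta_c>0$. Some condition on siblings is needed, since the limit in \cite{Bh} depends on their joint tail. We expect that $\EE(Z\log_+^2Z)<\infty$ can replace $\EE Z^2<\infty$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:skeleton}

From now on $I$ and $\theta=\theta(I)$ are fixed. Every limit statement is also meant, and proved, along an arbitrary subsequence of values of $n$. We put $\nu=\mu F$, write $\nu^k$ and $F_\theta^k$ for product measures, and write $F^{*k}$ for convolution powers.

If $\theta>0$, we subtract $\varphi(\theta)/\theta$ from all displacements. This changes none of the statements, and so we may assume that
\[
m(\theta)=1\qquad\text{whenever }\theta>0 .
\]
In this case put $v=I/\theta$, $b=\int x\,F_\theta(dx)$ and $\varphi^*(s)=\sup_{\lambda\ge0}(\lambda s-\varphi(\lambda))$. By \eqref{eq:theta}, $\varphi(\lambda)\ge\lambda v-I$, with equality at $\theta$. Hence
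\begin{equation}\label{eq:convex}
\varphi^*(v)=\theta v,\quad -\infty<b\le v,\quad b=v\ \text{ if }\theta<\theta_c,\quad \varphi^*(s)=\theta s\ \text{ if }\theta=\theta_c,\ s\ge b .
\end{equation}
In both cases $v<\bar x$, so $\varphi^*$ is continuous at every point of $(-\infty,v]$ and $\PP(X>0)>0$. Also $\PP(X<0)>0$, because $\mu>1$. Since $\Delta(\theta)=\theta b$, condensed means $\theta=0$ or $b<0$, and it implies $\theta=\theta_c$.

\subsection{The ancestral line of the tip}

Let $\Omega$ be the set of finite or infinite real sequences. For $z\in\Omega$, let $|z|$ be its length and $Y_j=Y_j(z)=z_1+\dots+z_j$. Juxtaposition denotes concatenation. With $X$ independent of $M_{j-1}$, put
\[
\kappa_j(y)=\frac1\mu\,\EE\sum_{i=1}^Z\PP(X+M_{j-1}<y)^{i-1}\,\PP(X+M_{j-1}\le y)^{Z-i},\qquad \pi(z)=\prod_{j=1}^{|z|}\kappa_j(Y_j).
\]
Consider a vertex of generation $n$ with backward steps $z$. Its $j$-th \emph{side branch} consists of the other vertices of generation $n$ whose last common ancestor with it lies $j$ generations back. The vertex is the tip exactly when no side branch beats it, and the side branches are independent. Summing over vertices gives
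\begin{equation}\label{eq:spine}
\PP\big(Z_n>0,\ (\xi_1,\dots,\xi_n)\in dz\big)=\pi(z)\,\nu^n(dz).
\end{equation}
Given $\xi=z$, we have $\cE_n=\delta_0+B_1+\dots+B_n$. Here $B_j$ is the $j$-th side branch seen from the tip. The $B_j$ are independent, and the law of $B_j$ depends only on $(j,Y_j)$. For $z\in\Omega$ with $\pi(z)>0$, let $R(z,\cdot)$ be the law of $\delta_0+\sum_{j\le|z|}B_j$.

Put $q_j(y)=\PP(X+M_{j-1}\ge y)$ and $g(s)=\mu^{-1}\EE[Z(1-(1-s)^{Z-1})]$. The function $g$ is continuous and increasing, with $g(0)=0$ and $0<g<1$ on $(0,1)$. By Assumptions~\ref{ass:gen}, $\sum_jg(e^{-j})<\infty$, and $g(s)\le Cs$ if $\theta>0$. Each $\kappa_j$ is nondecreasing, and
\begin{gather}
1-\kappa_j(y)\le g(q_j(y)),\qquad \PP\big(B_j[-K,0]>0\mid \xi\big)\le\frac{g(q_j(Y_j-K))}{\kappa_j(Y_j)},\label{eq:kill}\\
q_j(y)\le C\,\PP(M_j\ge y),\qquad\text{and}\qquad q_j(y)\le e^{-\theta y}/\mu\ \text{ if }\theta>0.\label{eq:q}
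\end{gather}

Let $\QQ_n=\PP(\,\cdot\mid M_n>x_n)$, with expectation $\EE_n$. Under $\QQ_n$, the vector $\xi$ has density $W_n=\pi\one(Y_n>x_n)/u_n(x_n)$ with respect to $\nu^n$. This density is nondecreasing in each of $Y_1,\dots,Y_n$. Integrating out the last $n-j$ steps gives
\begin{equation}\label{eq:h}
\QQ_n\big((\xi_1,\dots,\xi_j)\in dz\big)=\pi(z)\,h_{n,j}(Y_j)\,\nu^j(dz),\qquad h_{n,j}(y)\le\frac1{\PP(M_j\ge y)} .
\end{equation}
The bound holds because $h_{n,j}$ is nondecreasing and $\EE[h_{n,j}(M_j);Z_j>0]=1$.

\begin{lemma}\label{lem:mom}
Let $\theta>0$, $\beta=11\theta/12$ and $a_j=j^{-5/4}$. Then $\EE e^{\beta M_j}\le Ca_j$ for all $j\ge1$.
\end{lemma}

For $\theta>0$ it follows that, for every $A\in\RR$,
\begin{equation}\label{eq:sum}
q_j(y)\le Ca_je^{-\beta y},\qquad \sum_{t\ge0}\int_{\{Y_t\le A\}}\pi\,dF_\theta^t=\sum_{t\ge0}\EE[e^{\theta M_t};M_t\le A]<\infty .
\end{equation}
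Let $\sP$ be the set of $z\in\Omega$ with $Y_j>0$ for all $1\le j\le|z|$. By \eqref{eq:kill}, \eqref{eq:q} and \eqref{eq:sum}, $\inf_{\sP}\pi>0$.

We can now define the limiting line. Let $\Gamma=\sum_{l\ge0}F_\theta^l$, a measure on finite sequences. Let $\Gamma^-$ and $\Gamma^+$ be its restrictions to
\[
\{Y_{|z|}\le Y_j\text{ for }0\le j\le|z|\}\quad\text{and}\quad\{|z|\ge1,\ 0<Y_{|z|}\le Y_j\text{ for }1\le j\le|z|\},
\]
respectively. By time reversal, the mass of $\Gamma^+$ is the probability that the $F_\theta$-walk ever enters $(0,\infty)$. For $\theta>0$, it equals one exactly when $b\ge0$. In that case let $\Lambda^\uparrow$ be the law of the concatenation of infinitely many independent samples of $\Gamma^+$. Define the probability measure $\QQ^*$ on $\Omega$ by
\begin{equation}\label{eq:Qstar}
\QQ^*\propto\begin{cases}\pi(z)\,\Gamma(dz)&\text{if $\theta$ is condensed},\\
\text{the image of }\pi(\zeta\omega)\,\Gamma^-(d\zeta)\,\Lambda^\uparrow(d\omega)\text{ under concatenation}&\text{otherwise.}\end{cases}
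\end{equation}
In Subsection~\ref{sub:D} we check, using only Lemma~\ref{lem:mom}, that these measures are finite and that
\begin{equation}\label{eq:DQ}
\cD_\theta=\int R(z,\cdot)\,\QQ^*(dz).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main} based on auxiliary results}

In the next four statements $(x_n)$ has rate $I$.

\begin{propn}[Steps far from the tip follow the tilted law]\label{prop:typ}
Fix $k\ge1$. Under $\QQ_n$, the law of $(\xi_{n-k+1},\dots,\xi_n)$ converges to $F_\theta^k$ in total variation. Moreover,
\[
\lim_{J\to\infty}\limsup_{n\to\infty}\ \EE_n\big\|\QQ_n\big((\xi_{J+1},\dots,\xi_{J+k})\in\cdot\mid\xi_1,\dots,\xi_J\big)-F_\theta^k\big\|_{\rm TV}=0 .
\]
\end{propn}

\begin{propn}[Ratio limits]\label{prop:ratio}
Theorem~\ref{thm:max}(a) holds. Moreover, for all $j$ and $y$,
\begin{equation}\label{eq:apriori}
\limsup_{n\to\infty}\QQ_n(Y_j\le y)\le m(\theta)^{-j}e^{\theta y}.
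\end{equation}
\end{propn}

\begin{propn}[One family suffices]\label{prop:one}
For every $K>0$,
\[
\lim_{J\to\infty}\limsup_{n\to\infty}\ \QQ_n\big(B_j(-K,0]>0\text{ for some }j>J\big)=0.
\]
\end{propn}

\begin{propn}[The limit of the ancestral line]\label{prop:line}
Every subsequence has a further subsequence, and levels $L_n\to\infty$, with the following property. Stop $\xi$ just before its first term of modulus larger than $L_n$. Then the $\QQ_n$-law of the stopped sequence converges to $\QQ^*$, in the sense that for each $J$ the truncations to at most $J$ terms converge in total variation.
\end{propn}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Work along a subsequence given by Proposition~\ref{prop:line}. Since $W_n$ is nondecreasing in each coordinate, each $\xi_j$ is stochastically larger than $X$. So, on the event that the stopped sequence has length $l<J$, the sums $Y_{l+1},\dots,Y_J$ tend to $+\infty$ in probability. By \eqref{eq:kill}, the branches $B_{l+1},\dots,B_J$ then vanish in the limit.

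Therefore the law of $\delta_0+B_1+\dots+B_J$ converges to $\int R(z_1\dots z_{J\wedge|z|},\cdot)\,\QQ^*(dz)$. Letting $J\to\infty$ and using Proposition~\ref{prop:one} and \eqref{eq:DQ}, we see that the $\QQ_n$-law of $\cE_n$ converges to $\cD_\theta$.

By Proposition~\ref{prop:ratio}, $\QQ_n(M_n>x_n+y)\to e^{-\theta y}$ for $y\ge0$. The sequence $(x_n+y)$ also has rate $I$, so it gives the same limit $\cD_\theta$. This proves the joint convergence. The last two assertions hold because $\QQ^*$ is carried by finite sequences if $\theta$ is condensed, and by infinite sequences otherwise.
\end{proof}

\section{Proofs of the auxiliary results}\label{sec:aux}

\subsection{Exponential estimates}

We use two classical results. The Cram\'er--Chernoff theorem states that $k^{-1}\log\nu^k(Y_k\ge sk)\to-\varphi^*(s)$; see \cite{CP} for a proof with no moment assumption. Biggins' theorem \cite{Bi} implies that if $\theta_c>0$ and $\varphi^*(s)<0$, then for some $c>0$, almost surely on survival, generation $k$ has at least $e^{ck}$ vertices in $[sk,\infty)$ for all large $k$.

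\begin{lemma}\label{lem:ld}
Let $\theta>0$.
\begin{enumerate}
\item[(a)] If $0<s<\bar x$, then $\PP(M_k\ge sk)\ge e^{-k\varphi^*(s)-o(k)}$.
\item[(b)] If $(x_n)$ has rate $I$, then $x_n/n\to v$.
\item[(c)] Let $v=0$ and $\delta>0$. There are $c,\eta,j_0>0$ such that $u_n(x)\le\eta$ implies $u_{n-j}(x+\delta j)\le e^{-cj}$ for $j_0\le j\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $Y_k\ge sk$, then some cyclic shift of the steps has $Y_j\ge sj$ for all $j\le k$. For such a sequence $\pi\ge\prod_{j\ge1}(1-g(e^{-\theta sj}/\mu))>0$. So $\PP(M_k\ge sk)\ge ck^{-1}\nu^k(Y_k\ge sk)$.

(b) The bound $u_n(x)\le e^{-\theta x}$ gives $\limsup x_n/n\le v$. For $s<v$ we have $\varphi^*(s)<I$, because $\lambda s-\varphi(\lambda)$ is at most $I-\lambda(v-s)$ and tends to $-\log\mu$ as $\lambda\to0$. The lower bound now follows from (a) if $v>0$. If $v=0$, it follows from Biggins' theorem and $u_n(x_n)\to0$.

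(c) Since $\varphi^*(-\delta)<0$, Biggins' theorem gives $u_n(x)\ge c_0[1-(1-u_{n-j}(x+\delta j))^{e^{cj}}]$ for $j\ge j_0$. Take $\eta=c_0/2$.
\end{proof}

Call $(x_n)$ \emph{regular} if $x_n/n\to v$ (when $\theta>0$), or if $u_n(x_n)\ge e^{-Cn}$ for some $C$ (when $\theta=0$). Sequences of rate $I$ are regular, but a regular sequence need not satisfy $u_n(x_n)\to0$.

Let $\theta>0$ and let $(x_n)$ be regular. Lemma~\ref{lem:ld}(a) and \eqref{eq:convex} give $u_n(x_n)\ge e^{-\theta x_n-o(n)}$. Since $\nu^n=e^{-\theta Y_n}F_\theta^n$, we obtain
\begin{equation}\label{eq:bulk}
\QQ_n(\xi\in\cdot)\le e^{o(n)}F_\theta^n,\qquad\text{and}\qquad Y_n/n\to v\ \text{ in $\QQ_n$-probability.}
\end{equation}
By Chernoff's bound, $n^{-1}\sum_kf(\xi_k)\to\int f\,dF_\theta$ in probability, exponentially fast, whenever $|f|$ has an exponential moment under $F_\theta$. This applies to $f(x)=x^-$, and to $f(x)=x^+$ if $\theta<\theta_c$. In every case, since $\sum\xi_k^+=Y_n+\sum\xi_k^-$, there is $C_0$ such that
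\begin{equation}\label{eq:C0}
\QQ_n\Big(\sum\nolimits_k\xi_k^+\le C_0n\Big)\to1 .
\end{equation}

\subsection{Consequences of monotonicity}

Let $(U_1,\dots,U_n)$ be either $(\xi_1,\dots,\xi_n)$, the \emph{tip sequence}, or $(-\xi_n,\dots,-\xi_1)$, the \emph{root sequence}. In both cases, if $i<t$ and $U_i<U_t$, then exchanging $U_i$ and $U_t$ does not decrease $W_n$. Hence, for nondecreasing $f$ and any event $A$ invariant under this exchange,
\begin{equation}\label{eq:exch}
\EE_n[f(U_i);A]\ge\EE_n[f(U_t);A].
\end{equation}

Put $A_t(f)=t^{-1}\sum_{k\le t}f(U_k)$. By \eqref{eq:exch}, $A_t(f)$ is a reversed submartingale for the $\sigma$-fields of events invariant under permutations of $U_1,\dots,U_t$. If $0\le f\le1$, then $|A_{t-1}(f)-A_t(f)|\le1/t$, and Azuma's inequality gives
\begin{equation}\label{eq:azuma}
\QQ_n\big(A_j(f)\le A_t(f)-\epsilon\big)\le e^{-\epsilon^2j/2},\qquad j\le t\le n.
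\end{equation}
If $\chi\ge0$ is nonincreasing, the maximal inequality shows that the event $\sG(\chi,\delta)=\{A_t(\chi)\le\delta\text{ for all }t\le n\}$ satisfies
\begin{equation}\label{eq:maximal}
\QQ_n\big(\sG(\chi,\delta)^c\big)\le\EE_n\big[1\wedge (A_n(\chi)/\delta)\big].
\end{equation}

The next lemma says that no tilt beyond $\theta_c$ can occur, because one large displacement would be cheaper.

\begin{lemma}\label{lem:thetac}
Let $\theta=\theta_c$, and let $i_n<t_n\le n$ with $t_n-i_n\to\infty$. Suppose that $\lim_{L\to\infty}\limsup_n\QQ_n(\xi_{i_n}>L)=0$. Then for every $a$,
\[
\limsup_{n\to\infty}\frac1{t_n-i_n}\sum_{k=i_n+1}^{t_n}\QQ_n(\xi_k>a)\le F_\theta(a,\infty).
\]
\end{lemma}

\begin{proof}
Fix $\eta>0$ and cut $\RR$ into the cells $(a+k\eta,a+(k+1)\eta]$, $k\in\ZZ$. For a set $H$, let $N_H$ be the number of $k\in(i_n,t_n]$ with $\xi_k\in H$. Take cells $H\subset(a,\infty)$ and $H'\subset(-\infty,a]$ of positive $F$-measure, and let $s=\sup H-\inf H'$.

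Suppose that $\xi_{i_n}\le L$. Replace $\xi_{i_n}$ by a value in $[L+rs,\infty)$, and replace $r$ later steps lying in $H$ by values in $H'$. No partial sum decreases. Resample from $F$ conditioned on these sets, and sum over the choices of the $r$ steps. This gives
\[
F[L+rs,\infty)\Big(\frac{F(H')}{F(H)}\Big)^r\ \EE_n\Big[\binom{N_H}{r}\Big/\binom{N_{H'}+r}{r};\ \xi_{i_n}\le L\Big]\le1 .
\]
Pass to a subsequence along which $\one(\xi_{i_n}\le L)$, the frequencies $N_H/(t_n-i_n)$ of all cells, and the frequency of $(a,\infty)$ converge jointly in law. Call the limits $\iota$, $f_H$ and $f^+$. By \eqref{eq:exch} and the hypothesis, no mass escapes to $+\infty$, so $f^+=\sum_{H\subset(a,\infty)}f_H$.

By the definition of $\theta_c$, we have $\limsup_rF[L+rs,\infty)^{1/r}\ge e^{-\theta s}$. Apply Fatou's lemma, take $r$-th roots and let $r\to\infty$. On $\{\iota=1\}$ we get $f_HF(H')\le e^{\theta s}f_{H'}F(H)$, and so
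\[
f_HF_\theta(H')\le e^{2\theta\eta}f_{H'}F_\theta(H).
\]
Summing over $H$ and $H'$ yields $f^+\le e^{2\theta\eta}F_\theta(a,\infty)$ on $\{\iota=1\}$. Finally let $L\to\infty$ and $\eta\to0$.
\end{proof}

\begin{lemma}\label{lem:bulk}
Let $(x_n)$ be regular.
\begin{enumerate}
\item[(a)] For every $a$, the proportion of $k\le n$ with $\xi_k>a$ tends to $F_\theta(a,\infty)$ in $\QQ_n$-probability.
\item[(b)] For $i\in\ZZ$ and $y\in\RR$, the ratio $u_{n+i}(x_n+y)/u_n(x_n)$ stays bounded away from $0$ and $\infty$ as $n\to\infty$. If $\theta=0$ and $i=0$, it tends to $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $\theta>0$ use \eqref{eq:bulk}. Let $\theta=0$. The $\QQ_n$-probability that at least $\epsilon n$ steps exceed $L$ is at most $(2\mu e^C)^nF(L,\infty)^{\epsilon n}$, which tends to $0$ if $L$ is large. By \eqref{eq:exch}, Lemma~\ref{lem:thetac} therefore applies with $i_n=\lceil\delta n\rceil$ and $t_n=n$, for every $\delta\in(0,1)$. So the mean of the proportion is at most $F(a,\infty)+o(1)$. On the other hand, given the other steps, each $\xi_k$ is stochastically larger than $X$. So the proportion is at least $F(a,\infty)-o(1)$ in probability.

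(b) Take bounded intervals $H',H$ of the form $(\cdot,\cdot]$ and of positive $F$-measure, with $s=\inf H-\sup H'>0$. Now let $N_H$ count over all $n$ steps. Resampling one step from $H'$ into $H$ gives
\[
\frac{u_n(x_n+s)}{u_n(x_n)}\ge\frac{F(H)}{F(H')}\,\EE_n\frac{N_{H'}}{N_H+1}.
\]
By (a), the lower limit of the right side is positive, and it is at least $1$ if $\theta=0$.

Next, $u_{n+1}(x_n-L)\ge\PP(M_1\ge-L)u_n(x_n)$. By \eqref{eq:exch} and (a), $\QQ_n(\xi_n>L)\le1/2$ for large $L$ and $n$, whence $u_n(x_n)\le2\mu\,u_{n-1}(x_n-L)$. Each of these shifted sequences is again regular. Iterating gives the lower bound for every shift, and the upper bound follows by shifting back.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:typ}}

Lemma~\ref{lem:bulk} describes most of the steps. To reach the two ends of the line we use the following lemma. It applies when a large step can be postponed at almost no cost whenever large steps are too frequent.

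\begin{lemma}\label{lem:swap}
Let $U$ be the tip or the root sequence. Fix $p_0\ge0$, $\epsilon>0$ and $-L<a$. Let $\sE_j$ be the event that more than $(p_0+\epsilon)j$ of $U_1,\dots,U_j$ exceed $a$. Let $\sG=\sG(\chi,\delta)$, where $\chi$ vanishes on $[-L,\infty)$ and $\chi\ge\delta/\epsilon$ on $(-\infty,-L)$. Suppose that $\QQ_n(\sE_n)\to0$, and that there are random variables $e_j\in[0,1]$ such that:
\begin{enumerate}
\item[(i)] if $i<t$, $U_i>a$ and $U_t\in[-L,a]$, then exchanging $U_i$ and $U_t$ multiplies $W_n$ by at least $1-\sum_{j=i}^{t-1}e_j$;
\item[(ii)] for all large $n$ and all $j<n$, we have $\EE_n[e_j;\sG\cap\sE_j]\le d_j$, where $(d_j)$ is a fixed summable sequence.
\end{enumerate}
Then $\limsup_n\QQ_n(U_{j_n}>a)\le p_0+3\epsilon+\limsup_n\QQ_n(\sG^c)$ whenever $j_n\to\infty$, $j_n\le n$.
\end{lemma}

\begin{proof}
Let $\eta_k=\one(U_k\notin[-L,a])$, $A_t=t^{-1}\sum_{k\le t}\eta_k$ and $p=p_0+3\epsilon$. On $\sG$, at most $\epsilon t$ of the first $t$ terms lie below $-L$. So on $\sG\cap\{A_t>p\}$, more than $(p_0+2\epsilon)t$ of them exceed $a$. By \eqref{eq:azuma},
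\[
\EE_n[e_j;\sG,A_t>p]\le d_j':=d_j+e^{-\epsilon^2j/2},\qquad j<t .
\]
With $\psi(x)=(x-p)_+^2$, Taylor's formula gives
\[
\psi(A_{t-1})\le\psi(A_t)+\frac{\psi'(A_t)}{t(t-1)}\sum_{i<t}(\eta_i-\eta_t)+\frac1{t^2}.
\]
Exchanging $U_i$ and $U_t$ preserves $A_t$. It maps $\sG\cap\{\eta_i=1,\eta_t=0\}$ into $\sG\cap\{\eta_i=0,\eta_t=1\}$. It does not decrease $W_n$ if $U_i<-L$, and (i) applies if $U_i>a$. Hence
\[
\EE_n[\psi'(A_t)(\eta_i-\eta_t);\sG]\le2\sum_{j=i}^{t-1}d_j'.
\]
Summing over $i<t$ and over $J<t\le n$, we get
\[
\EE_n[\psi(A_J);\sG]\le\QQ_n(\sE_n)+\frac1J+2\sum_{j\ge1}d_j'\min(1,j/J).
\]
For $J=j_n$ the right side tends to $0$. Finally, $\QQ_n(U_J>a)\le\EE_nA_J$ by \eqref{eq:exch}.
\end{proof}

Put $V_j=U_1+\dots+U_j-\max_{k\le j}U_k$. By \eqref{eq:kill}, condition (i) always holds with
\begin{equation}\label{eq:e}
e_j=\begin{cases}g\big(q_j(V_j-L)\big)&\text{for the tip sequence},\\ g\big(q_{n-j}(x_n+V_j-L)\big)&\text{for the root sequence.}\end{cases}
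\end{equation}
Indeed, the exchange alters only the sums $Y_j$, respectively $Y_{n-j}$, with $i\le j<t$. Their new values are at least $V_j-L$, respectively $x_n+V_j-L$.

To check (ii) we need a bound on the drift. Let $\chi_L(u)=|u|\one(u<-L)$. Suppose that $\theta>0$, and that either $U$ is the tip sequence and $b_U=b$, or $U$ is the root sequence, $\theta<\theta_c$ and $b_U=-b$. Given $\delta,\epsilon>0$, if $L$ is large, then $\sG=\sG(\chi_L,\delta)$ satisfies, for large $n$ and all $j\le n$,
\begin{equation}\label{eq:drift}
\QQ_n(\sG^c)\le\epsilon,\qquad \QQ_n\big(\sG,\ V_j\wedge(U_1+\dots+U_j)<(b_U-5\delta)j\big)\le Ce^{-cj}.
\end{equation}
The first bound follows from \eqref{eq:maximal} and \eqref{eq:bulk}. For the second, let $f(u)=(u\wedge L)\vee(-L)$. On $\sG$, both sums in \eqref{eq:drift} are at least $jA_j(f)-\delta j-L$. By \eqref{eq:bulk}, $A_n(f)\ge b_U-2\delta$ outside an event of probability $e^{-cn}$. Now apply \eqref{eq:azuma} to $(f+L)/2L$.

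\begin{lemma}[The tip end]\label{lem:tipend}
If $(x_n)$ has rate $I$ and $j_n\to\infty$, $j_n\le n$, then $\limsup_n\QQ_n(\xi_{j_n}>a)\le F_\theta(a,\infty)$ for all $a$.
\end{lemma}

\begin{proof}
The density in \eqref{eq:h} is at most $\kappa_j(Y_j)h_{n,j}(Y_j)$, and $\int(\kappa_jh_{n,j})(y+x)\,\nu(dx)=h_{n,j-1}(y)$. So for every $i\le j$,
\begin{equation}\label{eq:remove}
\QQ_n\big((\xi_k)_{k\le j,\,k\ne i}\in dz\big)\le\frac{\nu^{j-1}(dz)}{\PP(M_{j-1}\ge Y_{j-1}(z))}.
\end{equation}

\emph{Case 1: $\theta$ is not condensed.} Apply Lemma~\ref{lem:swap} with $p_0=F_\theta(a,\infty)$ and $\sG$ as in \eqref{eq:drift}. If $V_j\ge\delta j$, then $e_j\le Ce^{-\theta\delta j}$. When $b>0$, take $6\delta<b$; then (ii) follows from \eqref{eq:drift}.

When $b=0$, it remains to consider $\sE_j\cap\{-5\delta j\le V_j\le\delta j\}$. Sum \eqref{eq:remove} over the position $i$ of the largest step, and use Hoeffding's inequality under $F_\theta^{j-1}$. For large $j$, this event has probability at most
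\[
j\,e^{5\theta\delta j}\,e^{-\epsilon^2j}\big/\PP(M_{j-1}\ge\delta j).
\]
Here $\varphi^*(0)=0$, so by Lemma~\ref{lem:ld}(a) the bound is exponentially small if $\delta$ is small. Thus (ii) holds. Let $\epsilon\to0$.

\emph{Case 2: $\theta$ is condensed.} Apply Lemma~\ref{lem:swap} with $p_0=0$, $\chi(u)=\one(u<-L)$ and $\delta=\epsilon$. Choose $L$ so that $\limsup\QQ_n(\sG^c)\le\epsilon$, using \eqref{eq:maximal} and Lemma~\ref{lem:bulk}(a). There is $C_1$ such that, for large $j$ and all $y$,
\[
q_j(y-L)>e^{-j}\quad\Longrightarrow\quad\PP(M_{j-1}\ge y)\ge e^{-C_1j}.
\]
For $\theta=0$ this follows from \eqref{eq:q} and Lemma~\ref{lem:bulk}(b), applied along a hypothetical sequence of counterexamples. For $\theta>0$ the left side forces $y\le L+j/\theta$, and it suffices to follow one line whose steps all exceed $2/\theta$.

By \eqref{eq:remove}, for large $j$,
\[
\EE_n[e_j;\sE_j]\le g(e^{-j})+j\,(2\mu e^{C_1})^jF(a,\infty)^{\epsilon j-1}.
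\]
If $a$ is large, this is summable and $\QQ_n(\sE_n)\to0$. Hence $\limsup\QQ_n(\xi_{i_n}>a)\le4\epsilon$ for every $i_n\to\infty$. As $\epsilon$ is arbitrary, Lemma~\ref{lem:thetac} applies with $i_n=\lfloor j_n/2\rfloor$ and $t_n=j_n$. Together with \eqref{eq:exch}, it gives the claim for all $a$.
\end{proof}

\begin{lemma}[The root end]\label{lem:rootend}
If $(x_n)$ has rate $I$, then $\liminf_n\QQ_n(\xi_n>a)\ge F_\theta(a,\infty)$ for all $a$.
\end{lemma}

\begin{proof}
For $\theta=0$ this holds because $\xi_n$ is stochastically larger than $X$. Let $\theta>0$ and let $U$ be the root sequence. It suffices to prove that $\limsup\QQ_n(U_1>a)\le p_0:=F_\theta(-\infty,-a)$ for all $a$. We apply Lemma~\ref{lem:swap}. Note that $\QQ_n(\sE_n)\to0$ by \eqref{eq:bulk}.

Fix $\epsilon$, and then a small $\delta>0$. If $v=0$ and $\theta<\theta_c$, take $\sG$ as in \eqref{eq:drift} and put $s=5\delta$. Otherwise take $\sG=\sG(\chi_L,C_0/\epsilon)$ with $L>|a|+C_0/\epsilon^2$, and put $s=L+C_0/\epsilon$. By \eqref{eq:drift}, or by \eqref{eq:C0} and \eqref{eq:maximal}, we have in both cases
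\[
\limsup_n\QQ_n(\sG^c)\le\epsilon,\qquad\QQ_n(\sG,\ V_j<-sj)\le Ce^{-cj}.
\]
So in checking (ii) we may assume that $V_j\ge-sj$.

\emph{Case 1: $v>0$.} If $j\le vn/(3s)$ and $n$ is large, then $x_n+V_j-L\ge vn/2$, so $e_j\le Ce^{-\theta vj/2}$. For larger $j$, \eqref{eq:bulk} and Hoeffding's inequality give $\QQ_n(\sE_j)\le e^{-\epsilon^2j}$.

\emph{Case 2: $v=0$.} If $V_j\ge2\delta j$, then $e_j\le Ce^{-cj}$ by \eqref{eq:q} and Lemma~\ref{lem:ld}(c). It remains to consider $\sE_j\cap\{-sj\le V_j\le2\delta j\}$. The $j$ steps nearest to the root, with sum $T$, have density at most
\begin{equation}\label{eq:rootdens}
u_{n-j}(x_n-T)/u_n(x_n)\le1/\PP(M_j\ge T)
\end{equation}
with respect to $\nu^j$. On $\sE_j$ the smallest of them is below $-a$, and the others sum to $y=-V_j$. Integrate out the smallest step and sum over its position. For large $j$, the event has probability at most
\[
j\mu\,e^{-\epsilon^2j}\sup_{-2\delta j\le y\le sj}\frac{e^{-\theta y}}{\PP(M_j\ge y-a)}.
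\]
By Lemma~\ref{lem:ld}(a) and \eqref{eq:convex}, the supremum is at most $e^{2\theta\delta j+o(j)}$ if $\theta=\theta_c$. It is at most $e^{(2\theta\delta+\varphi^*(6\delta))j+o(j)}$ if $\theta<\theta_c$. So (ii) holds when $\delta$ is small.

Letting $\epsilon\to0$, we get $\limsup\QQ_n(U_{j_n}>a)\le p_0$ for all $j_n\to\infty$. Now fix $t$. The variables $U_1,\dots,U_t$ are tight, by \eqref{eq:exch}, Lemma~\ref{lem:bulk}(a) and the comparison with $X$. When they are bounded, exchanging $U_1$ and $U_t$ multiplies $W_n$ by at least $1-o(1)$. This is because $q_{n-j}(x_n-K)\to0$ for fixed $j$ and $K$, by Lemma~\ref{lem:bulk}(b). So $\QQ_n(U_1>a)\le\QQ_n(U_t>a)+o(1)$. Let $t=j_n$ grow slowly.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:typ}]
Suppose that $p_n$ are nondecreasing probability densities with respect to $F$ and that $p_nF\to F_\theta$ weakly. Then the convergence holds in total variation. Indeed, $p_n\le1/F[x,\infty)$ on $(-\infty,x]$, so every Helly limit of $(p_n)$ is the density of $F_\theta$, and Scheff\'e's lemma applies. The conditional law of a step given any set of other steps has such a density. By the chain rule, it is thus enough to prove that the one-step conditional laws converge weakly, in probability.

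Let $j_n\to\infty$ with $j_n=o(n)$. By \eqref{eq:exch}, the probability $\QQ_n(\xi_{j_n+1}>a\mid\xi_1,\dots,\xi_{j_n})$ is at least the conditional mean proportion of $k>j_n$ with $\xi_k>a$. The latter tends to $F_\theta(a,\infty)$ in $L^1$, by Lemma~\ref{lem:bulk}(a). The expectation of the former is at most $F_\theta(a,\infty)+o(1)$, by Lemma~\ref{lem:tipend}. So the former also tends to $F_\theta(a,\infty)$ in $L^1$. A diagonal argument turns this into the iterated limit.

For fixed $t$, the same reasoning applies to $\QQ_n(\xi_{n-t}>a\mid\xi_{n-t+1},\dots,\xi_n)$. Both inequalities are reversed, and Lemma~\ref{lem:rootend} replaces Lemma~\ref{lem:tipend}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ratio}}

Put $\rho_k(y)=\sup\{e^{\theta y'}:y'\in\supp F^{*k},\ y'<y\}$, with $\sup\emptyset=0$. For fixed $i\in\ZZ$ and $y\in\RR$, we claim that
\begin{equation}\label{eq:nonlattice}
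\lim_{k\to\infty}m(\theta)^{-k}\int\rho_k(Y_{k+i}-y)\,d\nu^{k+i}=m(\theta)^ie^{-\theta y}.
\end{equation}
The expression equals $m(\theta)^i\int e^{-\theta Y_{k+i}}\rho_k(Y_{k+i}-y)\,dF_\theta^{k+i}$, and the integrand is at most $e^{-\theta y}$. Let $\eta>0$. As $F$ is non-lattice, there are $r>|i|$, $p\in\supp F^{*(r+i)}$ and $p'\in\supp F^{*r}$ with $p-p'\in(y+\eta,y+2\eta)$. With $F_\theta^{k+i}$-probability tending to one, some block of $r+i$ consecutive steps has sum within $\eta$ of $p$. Replacing that sum by $p'$ produces a point of $\supp F^{*k}$ in $(Y_{k+i}-y-3\eta,\,Y_{k+i}-y)$. This proves \eqref{eq:nonlattice}.

We also use the following observation. Let $H_n$ be nondecreasing functions, and suppose that some measures bounded by $H_n(Y_k)\,\nu^k$ converge to $F_\theta^k$ in total variation. Then
\begin{equation}\label{eq:H}
\liminf_nH_n(y)\ge m(\theta)^{-k}\rho_k(y)\quad\text{for all }y.
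\end{equation}
To see this, integrate over $\{|Y_k-y'|<\eta\}$, where $y'\in\supp F^{*k}$ and $y'+\eta<y$.

By Proposition~\ref{prop:typ} and \eqref{eq:rootdens}, the bound \eqref{eq:H} applies to $H_n(y)=u_{n-k}(x_n-y)/u_n(x_n)$. Now
\[
u_{n+i}(x_n+y)=\EE\Big[1-\prod_{|w|=k+i}\big(1-u_{n-k}(x_n+y-S(w))\big)\Big],
\]
and each factor tends to $1$ by Lemma~\ref{lem:bulk}(b). Fatou's lemma, followed by \eqref{eq:nonlattice}, gives $\liminf u_{n+i}(x_n+y)/u_n(x_n)\ge m(\theta)^ie^{-\theta y}$. The shifted sequence also has rate $I$, so the same bound with $(-i,-y)$ gives the reverse inequality.

Finally, $M_n>x_n$ and $Y_j\le y$ together force $M_{n-j}>x_n-y$. This gives \eqref{eq:apriori}. \qed

\subsection{Proof of Proposition~\ref{prop:one}}

Unless stated otherwise, limits in this proof are taken as $n\to\infty$ and then $J\to\infty$. First, $\kappa_J(Y_J)\to1$ in $\QQ_n$-probability. For $\theta=0$ this follows from \eqref{eq:apriori}, because $y$ there is arbitrary. For $\theta>0$ it follows from \eqref{eq:apriori} and \eqref{eq:sum}.

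Fix $k$. Given $\xi_1,\dots,\xi_J$, the next $k$ steps $z$ have density $\Pi(z)H(Y_k(z))$ with respect to $\nu^k$, where
\[
\Pi(z)=\prod_{i\le k}\kappa_{J+i}\big(Y_J(\xi)+Y_i(z)\big),\qquad H(y)=\frac{h_{n,J+k}(Y_J(\xi)+y)}{h_{n,J}(Y_J(\xi))}.
\]
By Proposition~\ref{prop:typ}, $\Pi\to1$ in $\QQ_n\otimes F_\theta^k$-probability. Also, for each $y$, \eqref{eq:H} gives $H(y)\ge m(\theta)^{-k}\rho_k(y)-o(1)$ in probability. Hence
\[
\EE_n\frac{h_{n,J+k}(Y_{J+k}-K)}{h_{n,J+k}(Y_{J+k})}=\EE_n\int\Pi(z)H(Y_k(z)-K)\,\nu^k(dz)\ge m(\theta)^{-k}\int\rho_k(Y_k-K)\,d\nu^k-o(1).
\]
As $k$ is arbitrary, \eqref{eq:nonlattice} gives $\EE_n[h_{n,J}(Y_J-K)/h_{n,J}(Y_J)]\ge e^{-\theta K}-o(1)$.

In $h_{n,J}(Y_J-K)$, each factor $\kappa_j(Y_j)$ with $j>J$ is replaced by $\kappa_j(Y_j-K)$, and the condition $Y_n>x_n$ is replaced by $Y_n>x_n+K$. So the last expectation is at most
\[
\QQ_n\big(M_n>x_n+K,\ B_j(-K,0]=0\text{ for all }j>J\big).
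\]
Since $\QQ_n(M_n>x_n+K)\to e^{-\theta K}$, the proposition holds for the levels $x_n+K$. Apply this to the sequence $(x_n-K)$, which also has rate $I$. \qed

\subsection{Proof of Lemma~\ref{lem:mom}}

Let $M^*=\sup_jM_j$. Doob's inequality for the martingale $\sum_{|w|=j}e^{\theta S(w)}$ gives $\PP(M^*>y)\le e^{-\theta y}$. Let $j$ be large and $A=24\theta^{-1}\log j$. The events $\{M^*>A\}$ and $\{M_j<-A\}$ contribute $O(j^{-2})$ to $\EE e^{\beta M_j}$. By Jensen's inequality and a first moment bound, the rest is at most $P_j^{11/12}$, where
\[
P_j=F_\theta^j\Big(\max_{i\le j}Y_i\le A,\ Y_j\ge-A\Big).
\]
Let $k=\lfloor j/3\rfloor$. Consider separately the first $k$ steps, the last $k$ steps read backwards, and the middle part. The Kolmogorov--Rogozin inequality \cite[Ch.~III]{Pe} says that a nondegenerate walk lies in a given unit interval at time $k$ with probability at most $Ck^{-1/2}$. Hence
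\[
P_j\le CAj^{-1/2}\,p^+p^-,\qquad p^+=F_\theta^k\Big(\max_{i\le k}Y_i\le A\Big),\quad p^-=F_\theta^k\Big(\min_{i\le k}Y_i\ge-2A\Big).
\]
Under $F_\theta^\infty$, let $\tau^+=\inf\{i\ge1:Y_i>0\}$ and $\tau^-=\inf\{i\ge1:Y_i\le0\}$. Let $r=\lceil C'\log j\rceil$ and $\ell=\lfloor k/r\rfloor$. Steps of both signs occur, so the Laplace transform at $1$ of the modulus of either ladder height is less than $1$. If $C'$ is large, the probability that $r$ ladder epochs occur with total height at most $2A$ is therefore at most $j^{-2}$. Outside this event, one of the first $r$ ladder intervals must exceed $\ell$. So
\[
p^\pm\le r\,F_\theta^\infty(\tau^\pm>\ell)+j^{-2}.
\]
Decomposing a walk of length $\ell$ at its first maximum gives $\sum_{i=0}^\ell F_\theta^\infty(\tau^->i)F_\theta^\infty(\tau^+>\ell-i)=1$. Thus $F_\theta^\infty(\tau^->\ell)F_\theta^\infty(\tau^+>\ell)\le1/\ell$. Altogether $P_j\le Cj^{-3/2}\log^4j$. Since $\frac32\cdot\frac{11}{12}>\frac54$, the lemma follows. \qed

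\subsection{Proof of Proposition~\ref{prop:line}}

\noindent{\bf Subsequential limits.} The densities in \eqref{eq:h} are uniformly integrable on bounded sets. If $\bar x=\infty$, they are bounded there. If $\bar x<\infty$, choose $\eta>0$ with $F_\theta(\bar x-\eta,\infty)<1$. The density of the first $J$ steps is bounded on $\{Y_J\le J\bar x-\eta\}$. By Proposition~\ref{prop:typ}, the probability of the complement vanishes as $n\to\infty$ and then $J\to\infty$.

By Helly's theorem we may assume that every $h_{n,j}$ converges pointwise. The densities then converge in $L^1$ on bounded sets. So if $L_n\to\infty$ slowly enough, the stopped sequences converge in the stated sense to a probability measure $\QQ$ on $\Omega$. We must show that $\QQ=\QQ^*$.

If $\theta=0$, then \eqref{eq:apriori} gives $\QQ(|z|\ge j)\le\mu^{-j}$, so $\QQ$ is carried by finite sequences. If $\theta>0$, then \eqref{eq:apriori} gives $\int_{\{|z|\ge j\}}e^{-\beta Y_j}d\QQ\le C$, and so
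\begin{equation}\label{eq:Psi}
\Psi(z):=\sum_{j=1}^{|z|}a_je^{-\beta Y_j}<\infty\qquad\QQ\text{-almost surely.}
\end{equation}
Finiteness of $\Psi$ is not affected by adding or deleting initial terms.

\medskip
\noindent{\bf An identity for $\QQ$.} Let $\QQ_t(d\zeta,d\omega)$ be the restriction of $\QQ$ to $\{|z|\ge t\}$, written in the coordinates $z=\zeta\omega$ with $|\zeta|=t$. We claim that for all $t,k\ge0$,
\begin{equation}\label{eq:identity}
\pi(\zeta'\omega)\,\QQ_t(d\zeta,d\omega)\,F_\theta^k(d\zeta')=\pi(\zeta\omega)\,\QQ_k(d\zeta',d\omega)\,F_\theta^t(d\zeta).
\end{equation}
Let $N=t+J+k$. On $\RR^t\times\RR^J\times\RR^k$ consider the measure
\[
\pi(\zeta\omega\zeta')\,\pi(\zeta'\omega\zeta)\,h_{n,N}(Y_N)\,\nu^N(d\zeta,d\omega,d\zeta').
\]
The total sum $Y_N$ is the same for the two orders. By \eqref{eq:h} and Proposition~\ref{prop:typ}, this measure is close in total variation to each of
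\[
\pi(\zeta'\omega\zeta)\,\QQ_n\big((\xi_j)_{j\le t+J}\in d\zeta\,d\omega\big)F_\theta^k(d\zeta'),\qquad
\pi(\zeta\omega\zeta')\,\QQ_n\big((\xi_j)_{j\le k+J}\in d\zeta'd\omega\big)F_\theta^t(d\zeta).
\]
The errors vanish as $n\to\infty$ and then $J\to\infty$. Test both measures against a bounded function of $(\zeta,\zeta')$ with bounded support, times a bounded function of a fixed truncation of the stopped $\omega$.

Let $n\to\infty$. If $\omega$ is stopped before its end, all factors $\kappa$ after the stopping point tend to $1$, as in the proof of Theorem~\ref{thm:main}. Now let $J\to\infty$. Finite sequences of length at least $J$ have vanishing mass. For infinite sequences, the factors coming from the block placed after $\omega_1\dots\omega_J$ are $1-O(a_Je^{-\beta Y_J(\omega)})$ by \eqref{eq:sum}, and they tend to $1$ by \eqref{eq:Psi}. This proves \eqref{eq:identity}.

Taking $k=0$ and $\omega$ empty in \eqref{eq:identity}, we find that the restriction of $\QQ$ to finite sequences is a multiple of $\pi\Gamma$. This settles the case $\theta=0$. From now on $\theta>0$.

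\medskip
\noindent{\bf Infinite lines satisfy $Y_t\to+\infty$.} Choose $C_2$ such that $\sum_{i=1}^{j-1}a_ia_{j-i}\le C_2a_j$ for all $j$, and let $\mathsf B=\{\Psi\le2C_2+\sum_ja_j\}$. Choose $\eta>0$ with $\PP(X\ge\eta)>0$. If $k$ is large, all steps of $\zeta'\in\RR^k$ are at least $\eta$, and $\omega\in\mathsf B$, then $\pi(\zeta'\omega)\ge c>0$ by \eqref{eq:sum}. Also $\pi(\zeta\omega)\le\pi(\zeta)$. So \eqref{eq:identity} and \eqref{eq:sum} give, for every $A$,
\begin{equation}\label{eq:BC}
\sum_t\QQ_t\big(Y_t(\zeta)\le A,\ \omega\in\mathsf B\big)\le C\sum_t\int_{\{Y_t\le A\}}\pi\,dF_\theta^t<\infty .
\end{equation}

Let $z$ be infinite, with $\Psi(z)<\infty$ and $Y_t\le A$ infinitely often. Put $w_t=e^{-\beta Y_t}\one(Y_t\le A)$ and $(\mathcal Tw)_t=\sum_{j\ge1}a_jw_{t+j}\in(0,\infty)$. Then $\mathcal T^2w\le C_2\mathcal Tw$. If $(\mathcal Tw)_t\ge2C_2w_t$ for all large $t$, then $(\mathcal T^2w)_t\ge2C_2(\mathcal Tw)_t$ for large $t$, which is impossible. So $(\mathcal Tw)_t<2C_2w_t$ for infinitely many $t$. For such $t$ we have $Y_t\le A$ and
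\[
\Psi(z_{t+1}z_{t+2}\dots)\le\frac{(\mathcal Tw)_t}{w_t}+\sum_ja_j ,
\]
because the terms with $Y_{t+j}>A\ge Y_t$ contribute at most $\sum_ja_j$. Thus $z_{t+1}z_{t+2}\dots\in\mathsf B$. By \eqref{eq:BC} and the Borel--Cantelli lemma, such sequences $z$ form a $\QQ$-null set.

\medskip
\noindent{\bf Rest of the proof.} Let $\Lambda$ be the restriction of $\QQ/\pi$ to the infinite sequences in $\sP$. It is a finite measure, since $\inf_\sP\pi>0$. For infinite $\omega\in\sP$, the identity \eqref{eq:identity} with $k=0$ reads
\[
\QQ_t(d\zeta,d\omega)=\pi(\zeta\omega)\,F_\theta^t(d\zeta)\,\Lambda(d\omega).
\]
Since $Y_t\to\infty$, we may cut an infinite sequence at the last minimum of $(Y_j)_{j\ge0}$. This shows that the restriction of $\QQ$ to infinite sequences is the image of $\pi(\zeta\omega)\Gamma^-(d\zeta)\Lambda(d\omega)$. Cutting a sequence of $\sP$ at the last minimum of $(Y_j)_{j\ge1}$ shows likewise that $\Lambda$ is the image of $\Gamma^+\otimes\Lambda$.

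If $b<0$, then $\Gamma^+$ has mass less than one, so $\Lambda=0$ and $\QQ\propto\pi\Gamma$. If $b\ge0$, iteration shows that $\Lambda$ is a multiple of $\Lambda^\uparrow$. In this case $\Gamma(\sP)=\int\tau^-dF_\theta^\infty=\infty$, since the walk does not drift to $-\infty$. So $\pi\Gamma$ has infinite mass, and $\QQ$ gives no mass to finite sequences. In both cases $\QQ=\QQ^*$. \qed

\section{Proofs of the other results in Sections 1 and 2}\label{sec:other}

\subsection{Proof of Proposition~\ref{prop:D} and of \eqref{eq:DQ}}\label{sub:D}

By \eqref{eq:spine}, the numerator in \eqref{eq:D} is $\int_{\{|z|\le N\}}R(z,\cdot)\pi(z)\Gamma(dz)$. For $\theta=0$, the mass of $\pi\Gamma$ is $\zeta_0<\infty$, and there is nothing more to prove.

Let $\theta>0$, and let $\Lambda_N$ be the restriction of $\Gamma$ to $\sP\cap\{|z|\le N\}$. Cutting at the last minimum, we write the numerator as
\begin{equation}\label{eq:cut}
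\int\Gamma^-(d\zeta)\int\Lambda_{N-|\zeta|}(d\omega)\,\pi(\zeta\omega)R(\zeta\omega,\cdot).
\end{equation}
By \eqref{eq:sum}, $\int\pi\,d\Gamma^-<\infty$. The mass of $\Lambda_N$ is $|\Lambda_N|=\sum_{l\le N}F_\theta^\infty(\tau^->l)$. If $b<0$, it stays bounded, so $\pi\Gamma$ is finite and we are done.

Let $b\ge0$. Then $|\Lambda_N|\to\infty$ and $|\Lambda_{N-t}|/|\Lambda_N|\to1$ for each $t$. Apart from its atom at the empty sequence, $\Lambda_N$ is the image of $\Gamma^+(d\zeta)\Lambda_{N-|\zeta|}(d\omega)$. Iterating, we see that $\Lambda_N/|\Lambda_N|\to\Lambda^\uparrow$ in total variation on any fixed number of coordinates.

Fix $\zeta$ and $K$. By \eqref{eq:sum}, the series $\sum_jg(q_j(Y_j(\zeta\omega)-K))$ converges uniformly over $\omega\in\sP$. By \eqref{eq:kill}, the measure $\pi(\zeta\omega)R(\zeta\omega,\cdot)$, observed in $[-K,0]$, is therefore a uniform limit of expressions depending on finitely many coordinates. It is carried by locally finite point measures. Divide \eqref{eq:cut} by $|\Lambda_N|$ and use dominated convergence in $\zeta$. This gives \eqref{eq:D} and \eqref{eq:DQ}.

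Finally, given $z$, the probability that $B_j\ne0$ is at least $g(\PP(Z_{j-1}>0))-g(q_j(Y_j))$. For $\QQ^*$-almost every $z$, this is bounded away from $0$ for large $j$. By independence, the cluster is infinite. \qed

\subsection{Proof of Theorem~\ref{thm:max}}

Part (a) is in Proposition~\ref{prop:ratio}. For (b), let $\QQ_n'$ be $F^n$ conditioned on $Y_n>x_n$. By \eqref{eq:spine}, the ratio in (b) is $\int\pi\,d\QQ_n'$.

The density of $\QQ_n'$ with respect to $\nu^n$ is nondecreasing in the partial sums and is at most $\one(Y_n>x_n)/u_n(x_n)$. These are the only properties of $W_n$ used for \eqref{eq:bulk}, Lemma~\ref{lem:bulk}(a) and \eqref{eq:drift}. Moreover, $\QQ_n'$ is exchangeable, so \eqref{eq:exch} is an equality for it. As in the proof of Proposition~\ref{prop:typ}, the first $J$ steps converge to $F_\theta^J$ in total variation. Since $\int\pi\,dF_\theta^J=m(\theta)^{-J}\EE e^{\theta M_J}$ decreases to $c_\theta=\int\pi\,dF_\theta^\infty$, we get $\limsup\int\pi\,d\QQ_n'\le c_\theta$.

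If $\theta=0$, then clearly $c_\theta=0$. If $\theta>0$ and $b\le0$, then $Y_t\le0$ infinitely often, $F_\theta^\infty$-almost surely, and \eqref{eq:sum} forces $c_\theta=0$.

If $b>0$, then $c_\theta\ge F_\theta^\infty(\sP)\inf_\sP\pi>0$. By \eqref{eq:drift}, the $\QQ_n'$-probability that $Y_j\ge bj/2$ for all $j>J$ tends to one as $n\to\infty$ and then $J\to\infty$. On this event $\prod_{j>J}\kappa_j(Y_j)\ge1-Ce^{-cJ}$. This gives the matching lower bound. \qed

\subsection{Proof of Theorems~\ref{thm:tip} and~\ref{thm:heavy}}

Theorem~\ref{thm:heavy} is the case $\theta=0$ of Theorems~\ref{thm:main} and~\ref{thm:tip}, so only Theorem~\ref{thm:tip} remains. We cut the tree at a generation $k$ and condition on the first $k$ generations. For $|w|=k$, let $(M^w,\cE^w)$ be the copy of $(M_{n-k},\cE_{n-k})$ in the subtree of $w$. These copies are independent.

\medskip
\noindent{\bf The case $\theta=0$.} Keep $k$ fixed. By Lemma~\ref{lem:bulk}(b),
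\begin{equation}\label{eq:flat}
\sup_x|u_n(x)-u_n(x+K)|\to0\qquad\text{for every }K.
\end{equation}
So the gaps between the finite values of $S(w)+M^w$ diverge, and only the highest subtree is seen from the tip.

Let $\Phi$ be a continuous functional with values in $[0,1]$. Theorem~\ref{thm:main} holds for all sequences of rate $0$. Hence, uniformly over $x$ with $u_n(x)\le\eta$,
\[
\big|\EE[\Phi(\cE_n)-\cD_0(\Phi);M_n>x]\big|\le\epsilon(\eta)\,u_n(x)+o(1),
\]
where $\epsilon(\eta)\to0$ as $\eta\to0$. Apply this to the subtree of $w$, at the independent level $x^w=\max_{w'\ne w}(S(w')+M^{w'})-S(w)$. By \eqref{eq:flat}, for small $\eta$ the probability that $u_{n-k}(x^w)>\eta$ is at most $(1-\eta)^{Z_k-1}+o(1)$. Summing over $w$, we obtain
\[
\limsup_n\big|\EE[\Phi(\cE^{w^*})-\cD_0(\Phi);Z_n>0]\big|\le\epsilon(\eta)+\EE\big[Z_k(1-\eta)^{Z_k-1}\big],
\]
where $w^*$ is the root of the highest subtree. Let $k\to\infty$ and then $\eta\to0$.

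\medskip
\noindent{\bf The case $\theta>0$.} Here $v=0$. We first note that for every $K$,
\begin{equation}\label{eq:small}
u_n(y_n)\to0\quad\Longrightarrow\quad u_n(y_n-K)\to0 .
\end{equation}
Indeed, along a subsequence where this failed, Biggins' theorem and $u_n(y)\le e^{-\theta y}$ would give $y_n/n\to0$. This would contradict Lemma~\ref{lem:bulk}(b).

\emph{Choice of $k$.} By Biggins' theorem there is $\delta_n\to0$, with $n\delta_n\to\infty$, such that $\PP(-\infty<M_n<-n\delta_n)\to0$. Let $\Sigma=\sum_{j\le n}(1-\kappa_j(Y_j))$. Since $\pi\le e^{-\Sigma}$, \eqref{eq:spine} gives
\[
\PP(M_n\ge-n\delta_n,\ \Sigma>2\theta n\delta_n)\le e^{-\theta n\delta_n}.
\]
By averaging, there is $k=k_n$ between $n\sqrt{\delta_n}$ and $2n\sqrt{\delta_n}$ such that $\kappa_{n-k}(Y_{n-k})\to1$ in probability on $\{Z_n>0\}$. We have $1-\kappa_j(y)\ge g(u_j(y)/\mu)$. So by \eqref{eq:small},
\begin{equation}\label{eq:notouch}
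u_{n-k}(Y_{n-k}-1)\to0\quad\text{in probability on }\{Z_n>0\}.
\end{equation}

\emph{No subtree dominates.} Put $G_n(x)=\sum_{|w|=k}u_{n-k}(x-S(w))$ and $x^*=\inf\{x:G_n(x)\le1/2\}$. On survival, $x^*$ is finite with probability tending to one. Suppose that $u_{n-k}(x^*-S(w))\ge\epsilon$ for some $w$. With conditional probability at least $1/2$, no other subtree exceeds $x^*$. Independently, with probability at least $\epsilon/2$, we have both $S(w)+M^w>x^*$ and $u_{n-k}(M^w-1)\ge\epsilon/2$. When all this happens, $Y_{n-k}=M^w$. So \eqref{eq:notouch} and \eqref{eq:small} show that, on survival and for every $K$,
\[
\max_{|w|=k}u_{n-k}(x^*-K-S(w))\to0\quad\text{in probability.}
\]

\emph{Poisson convergence.} The terms with $u_{n-k}(x^*-K-S(w))\le\mu^{-2k}$ have sum at most $Z_k\mu^{-2k}$, which tends to $0$. Since $k=o(n)$, any choice among the remaining terms gives a sequence of levels of rate $0$. So Theorem~\ref{thm:main} applies to them uniformly. It gives $G_n(x^*+y)=e^{-\theta y}G_n(x^*)+o(1)$ for each $y$, and then $G_n(x^*)\to1/2$ by the definition of $x^*$.

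The marked points $(S(w)+M^w-x^*,\cE^w)$ thus form a conditionally independent null array. By Theorem~\ref{thm:main}, its intensity above any fixed height converges weakly to $\frac\theta2e^{-\theta y}dy\otimes\cD_\theta$. So the array converges to the Poisson process with this intensity. Every cluster lies in $(-\infty,0]$, so only finitely many marked points contribute within a bounded distance of the top one. Recentering at the top point gives the stated limit, whose law does not depend on the constant $\theta/2$. \qed

\section{List of Notations}\label{sec:not}

\begin{center}\small
\begin{tabular}{lll}
\textbf{Notation}&\textbf{Description}&\textbf{Where}\\
$u_n(x)$, $\cE_n$&$\PP(M_n>x)$; generation $n$ seen from its tip&Section~\ref{sec:intro}\\
$\theta$, $F_\theta$, $\Delta$&tilt at rate $I$; tilted law; condensation index&Subsection~\ref{sub:max}\\
$\cD_\theta$&cluster law&\eqref{eq:D}\\
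$v$, $b$, $\varphi^*$&$I/\theta$; mean of $F_\theta$; Legendre transform&\eqref{eq:convex}\\
$\xi_j$, $Y_j$, $B_j$&backward steps; their sums; side branches&\eqref{eq:spine}\\
$\kappa_j$, $\pi$, $q_j$, $g$&weights of the ancestral line and their bounds&\eqref{eq:spine}, \eqref{eq:kill}\\
$\QQ_n$, $W_n$, $h_{n,j}$&conditioned law; its density; marginal factor&\eqref{eq:h}\\
$\Gamma$, $\Gamma^\pm$, $\Lambda^\uparrow$, $\QQ^*$&measures describing the limiting line&\eqref{eq:Qstar}\\
$U_j$, $V_j$, $e_j$&steps from one end; reduced sums; exchange costs&\eqref{eq:e}
\end{tabular}
\end{center}

\end{document}
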